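\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\numberwithin{equation}{section}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{conjecture}[claim]{Conjecture}
\newtheorem{remark}[claim]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.4em}{0.7em}\par\medskip}

\begin{document}

\title{Conductance determines local deformations \\ of a bent leaky wire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the leaky quantum graph $-\Delta-\alpha\delta(x-\Gamma)$ in $L^2(\R^2)$, where $\Gamma$ coincides outside a compact set with two given half-lines making an angle $\theta$. For all $\theta$ outside a countable set we prove that the transmission probability on an arbitrarily short interval of negative energies determines $\Gamma$, up to the reflection which exchanges the leads. One reflection amplitude determines $\Gamma$ uniquely. The deformation may be any finite graph with $C^1$ edges; it need not be small, connected or generic.}
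\end{quote}

\section{Introduction}

Schr\"odinger operators of the form
\begin{equation}\label{formal}
-\Delta_\Gamma=-\Delta-\alpha\delta(x-\Gamma)\,,\quad \alpha>0\,,
\end{equation}
with $\Gamma$ a planar graph, serve as models of quantum wires and networks; see \cite{Ex} for a review. They are called \emph{leaky} because the particle can tunnel between the edges. In contrast to the usual quantum graphs, they thus depend on the way $\Gamma$ is placed in the plane.

Scattering by compact deformations of a straight line was analyzed by Exner and Kondej \cite{EK}. They showed that at energies in $I:=(-\alpha^2/4,0)$ it is described by a $2\times2$ matrix, pointed out that tunnelling makes this matrix depend on the global geometry of $\Gamma$, and conjectured that for smooth curves only the curvature matters as $\alpha\to\infty$. They also asked about wires with more general asymptotes. Wave operators for smooth curves of that kind were constructed in \cite{Di}, and generalized eigenfunctions of a broken line in \cite{Ly}.

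Much less is known about the inverse problem. The S-matrix of an ordinary quantum graph does not determine it in general \cite{KS}, though there are positive results for rationally independent edge lengths \cite{GS}. Uniqueness theorems for $\delta$ potentials \cite{MPS,CG} use waves which arrive and are observed from all directions. The same is true for the perturbed impedance half-space in \cite{Wa}, where it is left open whether the guided waves alone suffice. In a transport experiment one has still less, namely the transmission probability $|\mathcal T(\lambda)|^2$, which is the conductance in Landauer's units. Its use as a fingerprint of the sample has been explored numerically \cite{Mu}, but we know of no uniqueness theorem for leaky graphs based on such data, or even on the whole $2\times2$ matrix.

Our aim is to prove one. We take for $\Gamma$ an arbitrary local deformation of a broken line $\Sigma$ whose angle $\theta$ avoids a countable set. The main result, Theorem~\ref{main}, says that \emph{the conductance on any subinterval of $I$ determines $\Gamma$ up to the mirror symmetry of $\Sigma$}. This ambiguity cannot be removed, because the mirror image has the same conductance.

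The information is read off at the threshold $\lambda=0$, where the particle becomes able to leave the wire. In Sec.~\ref{s:scatt} we define the S-matrix and continue it to that point. Zero-energy solutions have multipole expansions in powers $r^{-\mu}$, and we show in Sec.~\ref{s:rigid} that the coefficients are very rigid: after normalization they are the values of one analytic function at a set of points dense in an interval. In Sec.~\ref{s:exp} we find that each multipole enters the S-matrix through a power of $\lambda$ whose exponent depends on the energy and is fixed by an almost Mathieu equation. These powers behave as independent variables, so one function of the energy yields a function of infinitely many variables. In Sec.~\ref{s:inv} we recover from it a zero-energy Green function outside the deformation, and then $\Gamma$ itself. Besides these ideas we use complex distortion \cite{Hu}, Mellin transformation \cite{Ko}, matched expansions \cite{MNP} and singular sources \cite{Is}.

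The bend may be arbitrarily slight, but the proof needs it. The exactly straight asymptotes of \cite{EK} belong to the exceptional set, and for them we can only state a conjecture in the concluding remarks.

\section{Scattering on a deformed broken line}\label{s:scatt}

\subsection{Geometry of $\Gamma$ and the Hamiltonian}

We use polar coordinates $(r,\varphi)$. Given $\theta\in(0,\pi)$, let $\Sigma_1,\Sigma_2$ be the half-lines $\varphi=\theta/2$ and $\varphi=-\theta/2$. Their union $\Sigma$ divides the plane into sectors of openings $\theta_1=\theta$ and $\theta_2=2\pi-\theta$, and we put $\nu_i:=\pi/\theta_i$. The \emph{mirror} is the map $\varphi\mapsto-\varphi$. Throughout the paper we assume that
\begin{description}
\item[(a1)] $\Gamma$ coincides with $\Sigma$ for $r\ge r_0$, with some $r_0>0$;
\item[(a2)] $\Gamma$ is the union of two closed half-lines and finitely many compact, simple, regular $C^1$ arcs, which can meet only at their endpoints;
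\item[(a3)] $\theta/\pi$ is neither rational nor a quadratic irrational, and $z:=\e^{2\pi i\nu_1}$ is transcendental over $\Q(\cos\theta)$.
\end{description}

\begin{remark}
{\rm The first part of (a3) implies that $1,\nu_1,\nu_2$ are linearly independent over $\Q$. Only countably many angles violate (a3): the analytic functions $\cos\theta$ and $\e^{2\pi^2i/\theta}$ are algebraically independent, since the latter has an essential singularity at zero, so each nontrivial polynomial relation over $\Q$ holds only on a countable set. Every cubic irrational $t=\theta/\pi$ is allowed, because $\e^{i\pi t}$ and $\e^{i\pi t^2}$ are then algebraically independent by Gelfond's theorem \cite{Ge}.}
\end{remark}

The operator (\ref{formal}) is defined by the form $\int|\nabla u|^2\D x-\alpha\int_\Gamma|u|^2\D s$ on $H^1(\R^2)$. The second term is infinitesimally form-bounded with respect to the first, so the form is closed and semibounded \cite{BEKS}. Recall also that the trace map from $H^1$ to $L^2$ of a compact arc is compact. We write $\delta_\Gamma$ for the arc-length measure and $\langle u,v\rangle=\int uv\,\D x$ for the \emph{bilinear} pairing.

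\subsection{Generalized eigenfunctions and the conductance}

Put $k=(\lambda+\alpha^2/4)^{1/2}$ and let $\phi_j$ be the angle measured from $\Sigma_j$. The incoming and outgoing waves in the $j$-th lead are
$$
\omega_j^\mp=\chi(r)\chi_0(\phi_j)\exp\Big(\mp ikr\cos\phi_j-\frac\alpha2r|\sin\phi_j|\Big)\,.
$$
Here the cut-offs are smooth, $\chi=0$ for $r\le r_0$ and $\chi=1$ for $r\ge2r_0$, while $\chi_0$ is even, equals one near zero and is supported in $(-\theta/2,\theta/2)$. The functions $f_j^-:=(-\Delta_\Gamma-\lambda)\omega_j^-$ live where the cut-offs vary, so they decay exponentially if $|\im k|$ is small. If in addition $\im\lambda>0$, we set
\begin{equation}\label{psi}
\psi_j:=\omega_j^--(-\Delta_\Gamma-\lambda)^{-1}f_j^-\,,\qquad
\mathsf S_{lj}(\lambda):=-\langle f_l^-,\psi_j\rangle\,.
\end{equation}
The matrix $\mathsf S$ is symmetric. It is holomorphic for $\re k>0$ and small $\im k>0$, a connected region containing an upper half-neighbourhood of $\lambda=0$.

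\begin{lemma}\label{lap}
The functions $\psi_j$ and $\mathsf S$ continue meromorphically across $I$. For $\lambda\in I$ outside a discrete set there is $\varepsilon>0$ such that
\begin{equation}\label{asy}
\psi_j-\omega_j^--\sum_l S_{lj}\,\omega_l^+\in\e^{-\varepsilon r}H^1\,,
\end{equation}
where $S$ is unitary and $\mathsf S=-4ik\alpha^{-1}S$.
\end{lemma}
\begin{proof}
Let $R_j(\lambda)$ be the resolvent for the full straight line $\tilde\Sigma_j\supset\Sigma_j$, and let $(y_1,y_2)$ be Cartesian coordinates adapted to it. Separation of variables splits $R_j(\lambda)f$ into a guided part $v(y_1)\e^{-\alpha|y_2|/2}$, where $v$ is a convolution with $\frac i{2k}\e^{ik|y_1|}$, and a part coming from an operator with spectrum $[0,\infty)$. Join a given point of $I$ to a large negative energy by a path in the upper half-plane. For small $\varepsilon$ and $f\in\e^{-\varepsilon r}H^{-1}$ both parts are holomorphic near this path. We have $v\in\e^{\varepsilon|y_1|}H^1(\R)$, and the second part lies in $\e^{-\varepsilon r}H^1$ by the Combes--Thomas estimate.

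Take smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ such that for large $r$ the function $\chi_j$ depends on $\varphi$ only, equals one near $\Sigma_j$ and vanishes near the opposite half-line. Then $(-\Delta_\Gamma-\lambda)\sum\chi_jR_j\chi_j=1+C(\lambda)$, where
$$
C(\lambda)=\sum_j\big([-\Delta,\chi_j]-\alpha(\delta_\Gamma-\delta_{\tilde\Sigma_j})\chi_j\big)R_j(\lambda)\chi_j\,.
$$
This operator is compact on $\e^{-\varepsilon r}H^{-1}$, because the measures in it have compact support, $\nabla\chi_j\to0$ at infinity, and the guided part decays exponentially on the support of $\nabla\chi_j$. As $\lambda\to-\infty$, its norm tends to zero on the dual of $H^1$ normed by $(\|\nabla u\|^2+|\lambda|\|u\|^2)^{1/2}$, so $1+C$ is then injective. The analytic Fredholm theorem thus continues the resolvent as $\sum\chi_jR_j\chi_j(1+C)^{-1}$. For real $k$ the function $v$ is a multiple of $\e^{iky_1}$ as $y_1\to+\infty$, up to an exponentially small error, which gives (\ref{asy}). Green's formula for the pair $\omega_l^-,\psi_j$ yields $\langle f_l^-,\psi_j\rangle=4ik\alpha^{-1}S_{lj}$, and for the pair $\bar\psi_l,\psi_j$ it yields unitarity.
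\end{proof}

The transmission and reflection amplitudes are $\mathcal T=S_{12}=S_{21}$ and $\mathcal R_j=S_{jj}$. Since $\bar S=S^{-1}$, the conductance is a rational function of $\mathsf S$,
\begin{equation}\label{cond}
|\mathcal T|^2=\frac{\mathsf S_{12}^2}{\mathsf S_{12}^2-\mathsf S_{11}\mathsf S_{22}}\,.
\end{equation}

\subsection{Complex distortion}

Choose a smooth $\ell(r)$ with $0\le r\ell'\le\frac14$, equal to zero for $r\le3r_0$ and to one for $r\ge r_1$. For small real $\zeta$ the substitution $r\mapsto\tilde r=r\e^{\zeta\ell(r)}$ turns the bilinear form of $-\Delta_\Gamma-\lambda$ into
\begin{equation}\label{dist}
\int\Big(\frac1g\,u_rv_r+\frac g{r^2}\,u_\varphi v_\varphi-\lambda g\e^{2\zeta\ell}uv\Big)\D x-\alpha\int_\Gamma g\e^{\zeta\ell}uv\,\D s\,,
\end{equation}
where $g=1+\zeta r\ell'$. We fix a small $\eta>0$ and put
$$
\zeta=i\eta\,,\qquad\lambda=-\tau^2\e^{-2i\eta}\,,\qquad\tau\ge0\,.
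$$
The operator defined by (\ref{dist}) then has the form $\cL+\tau^2\rho$. For $r<3r_0$ we have $\cL=-\Delta-\alpha\delta_\Gamma$, while for $r>r_1$ we have $\rho=1$ and $\cL$ coincides with
$$
L:=-\Delta-\beta\delta_\Sigma\,,\qquad\beta:=\alpha\e^{i\eta}\,.
$$
Let $\omega_j:=\omega_j^-(\tilde r,\varphi)$ and $f_j:=(\cL+\tau^2\rho)\omega_j$. The function $\omega_j$ grows along $\Sigma_j$. However, if $\eta$ is small enough it decays exponentially on the support of $\chi_0'$, so $f_j$ decays exponentially and is holomorphic in $\tau^2$ near zero.

Let $\cH$ be the space of $u\in H^1_{\rm loc}$ for which $\|u\|_\cH^2:=\|\nabla u\|^2+\|u\|^2_{L^2(\Sigma)}$ is finite. Poincar\'e's inequality on circles gives
\begin{equation}\label{hardy}
\int_1^\infty\|u(r,\cdot)\|^2_{H^1(S^1)}\frac{\D r}r\le C\|u\|_\cH^2\,;
\end{equation}
in particular, compactly supported functions are dense in $\cH$.

\begin{lemma}\label{coer}
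\emph{(i)} There is a finite-rank operator $F=\sum_ih_i\langle h_i,\cdot\rangle$, with real compactly supported $h_i\in L^2$, such that for $0\le\tau\le1$
$$
|\langle(\cL+F+\tau^2\rho)u,\bar u\rangle|\ge C^{-1}\big(\|u\|_\cH^2+\tau^2\|u\|^2\big)\,.
$$
\emph{(ii)} If $\tau>0$ is small and $\cL+\tau^2\rho:H^1\to H^{-1}$ is invertible, then
\begin{equation}\label{Sdist}
\mathsf S_{lj}(-\tau^2\e^{-2i\eta})=\langle f_l,(\cL+\tau^2\rho)^{-1}f_j\rangle-\langle f_l,\omega_j\rangle\,.
\end{equation}
\end{lemma}
\begin{proof}
(i) Multiply (\ref{dist}) by $\e^{i(\pi-\eta)/2}$. As $|\arg g|\le\eta/4$, the gradient coefficients then have positive real parts, and for $r>r_1$ so do the other two. This gives the estimate for the real part, up to $C\|u\|^2$ over a fixed disc. That term is absorbed if the $h_i$ are large multiples of sufficiently many Neumann eigenfunctions of the disc.

(ii) Keep $\lambda$ fixed and vary $\zeta$. The operator given by (\ref{dist}) is invertible near $\zeta=0$. For $\zeta=i\eta'$ with $0<\eta'\le\eta$ it is Fredholm, by the same estimate with the factor $\e^{i(\pi-\eta')/2}$. The analogue of the right-hand side of (\ref{Sdist}) is therefore meromorphic in $\zeta$ near the segment $[0,i\eta]$. For small real $\zeta$ it equals $\mathsf S_{lj}(\lambda)$, so it is constant.
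\end{proof}

\begin{lemma}\label{ucp}
If $u\in H^1_{\rm loc}$ solves $\cL u=0$ in a connected open set and vanishes on a nonempty open subset, then $u=0$.
\end{lemma}
\begin{proof}
Away from $\Gamma$ the operator is $-\Delta$ near the origin, and $-gr^{-2}D_+D_-$ for $r>0$, where $D_\pm=g^{-1}r\partial_r\pm i\partial_\varphi$. The field $D_\pm$ is a nonzero multiple of the Cauchy--Riemann operator in the local coordinate $\log\tilde r\pm i\varphi$. The identity theorem, applied first to $D_-u$ and then to $u$, proves the claim in the absence of the $\delta$ term. If $u$ vanishes on one side of a piece of an edge, its trace is zero and the $\delta$ term drops out, so $u$ vanishes on the other side too. Finitely many vertices cannot disconnect the set.
\end{proof}

\section{Behaviour at the threshold}

\subsection{Multipole expansion}

A function has \emph{parity} $\epsilon=\pm1$ if $u(r,-\varphi)=\epsilon u(r,\varphi)$; the operator $L$ preserves parity. Fix $\epsilon$ and put $d:=\delta_{\theta/2}+\epsilon\delta_{-\theta/2}$. For $s\in\C\setminus\Z$ the solution of $-e''-s^2e=sd$ on the circle is
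$$
e_s(\varphi)=-\frac{\cos s(\pi-|\varphi-\theta/2|)+\epsilon\cos s(\pi-|\varphi+\theta/2|)}{2\sin\pi s}\,,\quad|\varphi|\le\pi\,.
$$
It is uniformly bounded for $\mathrm{dist}(s,\Z)\ge\frac14$, and
\begin{equation}\label{c}
\begin{gathered}
L(r^se_s)=\big(sr^{s-2}-\beta c(s)r^{s-1}\big)d\,,\\
c(s):=e_s(\theta/2)=-\frac{\cos\pi s+\epsilon\cos(\pi-\theta)s}{2\sin\pi s}\,.
\end{gathered}
\end{equation}
Let $\cE_i:=\{q\nu_i:q=1,2,\dots\}$ and $\cE:=\cE_1\cup\cE_2$. We assign to $\mu=q\nu_i$ the parity $(-1)^{q-1}$, and when $\mu$ is given we take $e_s$ and $c$ with this parity. By (a3), distinct elements of $\cE\cup(-\cE)\cup\{0\}$ never differ by an integer. The numerator of $c$ is a multiple of $\cos\frac{\theta_1s}2\cos\frac{\theta_2s}2$ or of $\sin\frac{\theta_1s}2\sin\frac{\theta_2s}2$. Hence the non-integer zeros of $c$ are the points $\pm\mu$ with $\mu\in\cE$ of parity $\epsilon$, and $s/c(s)$ and $e_s/c(s)$ are holomorphic at all integers. For $\mu\in\cE_i$ the function $e_\mu$ is a Dirichlet eigenfunction in the $i$-th sector and vanishes in the other one.

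By a \emph{formal series} we mean a sum of terms $r^s(\log r)^nu_{sn}(\varphi)$ with real $s$ and $u_{sn}\in H^1(S^1)$, having finitely many terms with $s$ above any bound. By (\ref{c}), for each $\mu\in\cE$ the equation $LX=0$ has the formal solutions
\begin{equation}\label{X}
X_\mu^\pm=\sum_{s=\pm\mu,\,\pm\mu-1,\dots}\gamma_sr^se_s\,,\qquad(s+1)\gamma_{s+1}=\beta c(s)\gamma_s\,,\quad\gamma_{\pm\mu}\ne0\,.
\end{equation}
Every formal solution is a possibly infinite combination of these. Indeed, its part with the highest power of $r$ vanishes on $\Sigma$ and is harmonic in the sectors, so it is a multiple of some $r^{\pm\mu}e_\mu$; we subtract the corresponding multiple of $X^\pm_\mu$ and repeat. The Wronskian $\int(X\partial_rX'-X'\partial_rX)\,r\,\D\varphi$ of two formal solutions does not depend on $r$. Comparing exponents, we see that among the solutions (\ref{X}) it is nonzero exactly for the pairs $X_\mu^-,X_\mu^+$. We normalize them so that it equals one.

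Asymptotic relations as $r\to\infty$ are meant in $H^1(S^1)$, together with all derivatives $(r\partial_r)^n$. By Borel's lemma every formal series is the expansion of a function. A source $f\in H^{-1}_{\rm loc}$ is \emph{rapidly decreasing} if it is $O(r^{-\infty})$ in the same sense, with $H^{-1}(S^1)$ in place of $H^1(S^1)$. By (\ref{hardy}) such sources belong to $\cH^*$.

\begin{lemma}\label{mellin}
If $v\in\cH$ and $\cL v$ is rapidly decreasing, then $v\sim\sum_{\mu\in\cE}b_\mu X_\mu^-$.
\end{lemma}
\begin{proof}
Since $r\partial_r$ is tangent to $\Sigma$, difference quotients show that for large $r$ the function $v$ is smooth in $r$ with values in $H^1(S^1)$. After a radial cut-off we may suppose that $v$ vanishes for $r\le r_1$, has a definite parity, and that $f=Lv$ is smooth in $r$. The function $v(\e^t\cdot)$ solves the equation with coupling $\beta\e^t$ and source $\e^{2t}f(\e^t\cdot)$. This problem is coercive on $\cH$ and smooth in $t$, so $(r\partial_r)^nv\in\cH$ for all $n$.

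By (\ref{hardy}) the Mellin transform $\hat v(s)=\int_0^\infty r^{s-1}v\,\D r$ is holomorphic for $\re s<0$ and decreases rapidly in vertical strips. With $V(s):=\hat v(s,\theta/2)$ we have
$$
(-\partial_\varphi^2-s^2)\hat v(s)=\beta V(s+1)d+\hat f(s+2)\,,
$$
and pairing this with $e_s$ gives
\begin{equation}\label{rec}
2\beta c(s)V(s+1)=2sV(s)-\langle r^se_s,f\rangle\,.
\end{equation}
These relations continue $V$, and then $\hat v$, meromorphically to $\C$ with real poles only. The rapid decrease persists because $1/c$ is bounded for $|\im s|\ge1$. Shifting the contour in the inversion formula, we expand $v$ in a formal series without positive powers of $r$. This series is a formal solution, which proves the claim.
\end{proof}

Until Sec.~\ref{s:exp} we take $\omega_j$ and $f_j$ at $\tau=0$. We call $u\in H^1_{\rm loc}$ \emph{admissible} if $\cL u$ has compact support and
$$
u=a_1\omega_1+a_2\omega_2+v\,,\qquad v\sim\sum_{\mu\in\cE}\big(a_\mu X_\mu^++b_\mu X_\mu^-\big)\,,
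$$
with finitely many $a_\mu\ne0$. We also put $b_j:=\langle\omega_j,\cL u\rangle-\langle f_j,u\rangle$ for $j=1,2$. This defines $a_p(u)$ and $b_p(u)$ for $p\in\{1,2\}\cup\cE$. Neither admissibility nor these coefficients depend on the deformation, since $\omega_j=0$ for $r\le r_0$. Green's formula for $v,v'$ on large discs, together with $\cL v=\cL u-\sum a_jf_j$, gives for admissible $u,u'$
\begin{equation}\label{green}
\langle\cL u,u'\rangle-\langle u,\cL u'\rangle=\sum_p\big(b_p(u)a_p(u')-a_p(u)b_p(u')\big)\,.
\end{equation}

\subsection{Rigidity of the multipole coefficients}\label{s:rigid}

In a Dirichlet sector the multipoles could be prescribed independently of each other. For a leaky wire the opposite is true.

\begin{theorem}\label{rigid}
Consider finitely many admissible functions, none of whose parts of parity $\epsilon$ vanishes identically near infinity. Then there are infinitely many $\mu\in\cE_1$ of parity $\epsilon$ such that $b_\mu\ne0$ for all of them.
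\end{theorem}
\begin{proof}
Let $u$ be one of these parts, multiplied by a radial cut-off $\chi_*$ which vanishes on a large disc and equals one near infinity. Then $h:=Lu$ is an $L^2$ function supported in an annulus, and $u=a\chi_*(\omega_1+\epsilon\omega_2)+v$ with $v=O(r^{s_0})$ for some $s_0>0$. Note that for $r>r_1$
\begin{equation}\label{omfar}
\omega_j=\chi_0(\phi_j)\exp\big(-\tfrac i2\beta r\e^{-i|\phi_j|}\big)\,.
\end{equation}
On the connected set $\Omega=\{\re s<-s_0\}\setminus\Z$ define
$$
V(s)=\int_0^\infty r^{s-1}v(r,\tfrac\theta2)\,\D r+a\Big[\Gamma_{\rm E}(s)\Big(\frac{i\beta}2\Big)^{-s}-\int_0^\infty(1-\chi_*)r^{s-1}\e^{-i\beta r/2}\D r\Big].
$$
Here $\Gamma_{\rm E}$ is Euler's function, and the last integral is continued from $\re s>0$ by integration by parts, which shows that it is bounded on vertical lines in $\Omega$. The bracket is the continuation in $\beta$, from $\im\beta<0$, of $\int\chi_*r^{s-1}\e^{-i\beta r/2}\D r$.

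Next put $Y_s=\sum_{n\ge0}\gamma_{s+n}r^{s+n}e_{s+n}$, where $\gamma_s=1/s$ and the other coefficients obey the recursion in (\ref{X}). The series converges for $s\notin\Z$, and $LY_s=r^{s-2}d$ for $r>0$. If $\mathrm{dist}(s,\Z)\ge\frac14$, then $|\gamma_{s+n}|\le C^{n+1}/n!$, and so
\begin{equation}\label{PW}
|\langle Y_s,h\rangle|\le C\e^{C|\re s|}\,.
\end{equation}
We will prove two properties of the holomorphic function
$$
B(s):=\langle Y_s,h\rangle-2V(s)\,,\quad s\in\Omega\,.
$$

\emph{First, if $s=\mu-n\in\Omega$ with $\mu$ of parity $\epsilon$ and $n$ an integer, then $B(s)$ is a multiple of $b_\mu(u)$.} Since $c(\mu)=0$, the series $Y_s$ terminates, and it is a multiple of $X_\mu^+$ truncated after the term $r^se_s$. The contribution of $v$ to $B(s)$ is $\langle Y_s,Lv\rangle-\langle LY_s,v\rangle$. This is the Wronskian of $v$ and $Y_s$ at infinity, which is a multiple of $b_\mu$; the truncation does not affect it because $s+s_0<0$. The contribution of $\chi_*(\omega_1+\epsilon\omega_2)$ is analytic in $\beta$ near the arc $|\beta|=\alpha$, $|\arg\beta|\le\eta$. For $\arg\beta<0$ the function (\ref{omfar}) decays exponentially and the contribution vanishes by Green's formula. Hence it vanishes for our $\beta$ too.

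\emph{Secondly, $B\not\equiv0$.} Suppose that $2V(s)=\langle Y_s,h\rangle$ on $\Omega$. By Stirling's formula $\Gamma_{\rm E}(s)(i\beta/2)^{-s}$ grows like $\e^{\eta\,\im s}$, up to a power, as $\im s\to+\infty$. Thus (\ref{PW}) forces $a=0$. Now $V$ is the Mellin transform of $u(\cdot,\theta/2)$, it is holomorphic for $\re s<-s_0$, and by our supposition it extends holomorphically to $\C\setminus\Z$. It satisfies (\ref{rec}) with $f=h$, which shows inductively that the singularities at the integers are removable. By the maximum principle the bound (\ref{PW}) holds for $V$ in the whole plane. The Paley--Wiener--Schwartz theorem in the variable $\log r$ implies that $u=0$ on $\Sigma$ for large $r$. Then $u$ is harmonic outside a disc and vanishes on two half-lines. Since $\sin n\theta\ne0$ for all $n\ge1$, its Fourier series shows that $u=0$ there, contrary to the assumption.

Consequently, there is a real interval in $\Omega$ on which none of the finitely many functions $B$ has a zero. As $2\nu_1$ is irrational, this interval contains points $\mu-n$ for infinitely many $\mu\in\cE_1$ of parity $\epsilon$.
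\end{proof}

\subsection{Boundary conditions at infinity}

Let $w=(w_p)$ be a complex sequence supported in a finite set $J\subset\cE_1$; we write $w\in\C^J$. Given a compactly supported $h\in H^{-1}$ and a finitely supported sequence $\xi$, we look for an admissible $u$ such that
\begin{equation}\label{bvp}
\cL u=h\,,\qquad a_p(u)-w_pb_p(u)=\xi_p\quad\mbox{for all }p\in\{1,2\}\cup\cE\,.
\end{equation}
If $w=0$ and $\cL$ is replaced by $\cL+F$, the problem has a unique solution. To see this, subtract $\sum\xi_j\omega_j$ and a function with the expansion $\sum\xi_\mu X^+_\mu$, and apply Lemma~\ref{coer}(i), the Lax--Milgram theorem and Lemma~\ref{mellin}. Uniqueness holds because admissible functions with all $a_p=0$ lie in $\cH$.

It follows that (\ref{bvp}) is equivalent to a square linear system for the numbers $\langle h_i,u\rangle$ and $b_\mu(u)$, $\mu\in J$, with coefficients polynomial in $w$. We call $w$ \emph{regular} if the space $\mathcal N_w$ of solutions with $h=0$, $\xi=0$ is trivial. For such $w$ the problem is uniquely solvable, and $u\in H^1_{\rm loc}$ depends continuously on $h$ supported in a fixed compact set. The non-regular points of $\C^J$ are the zeros of a polynomial.

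\begin{lemma}\label{reg}
There exists a regular $w$.
\end{lemma}
\begin{proof}
Suppose $0\ne u\in\mathcal N_w$. By Lemma~\ref{ucp} and Theorem~\ref{rigid} we have $b_\mu(u)\ne0$ for some $\mu\in\cE_1$. Let $w'$ differ from $w$ in this entry only. For $u'\in\mathcal N_{w'}$ formula (\ref{green}) gives $(w'_\mu-w_\mu)b_\mu(u)b_\mu(u')=0$, so $b_\mu(u')=0$. Thus $\mathcal N_{w'}$ is a proper subspace of the finite-dimensional space $\mathcal N_w$, and we can iterate.
\end{proof}

For regular $w$ let $\Phi_p$ solve (\ref{bvp}) with $h=0$ and $\xi_{p'}=\delta_{pp'}$, and put
$$
M_{pp'}(w):=b_p(\Phi_{p'})\,.
$$
These functions are rational on $\C^J$, and $M_{pp'}=M_{p'p}$ by (\ref{green}).

\subsection{Expansion of the S-matrix}\label{s:exp}

The conditions (\ref{bvp}) with $w\ne0$ have no direct physical meaning. Nevertheless, we shall see that they are all encoded in $\mathsf S(\lambda)$. The recurrence relation for the modified Bessel functions gives
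$$
(L+\tau^2)\big(I_{\pm s}(\tau r)e_s\big)=\frac1r\Big(\frac\tau2\big(I_{\pm(s-1)}-I_{\pm(s+1)}\big)-\beta c(s)I_{\pm s}\Big)(\tau r)\,d\,.
$$
Hence both the series
\begin{equation}\label{floq}
\tau^{\mp m}\sum_{n\in\Z}\sigma_nI_{\pm(m+n)}(\tau r)\,e_{m+n}
\end{equation}
are formally annihilated by $L+\tau^2$ provided
\begin{equation}\label{harper}
\frac\tau2(\sigma_{n+1}-\sigma_{n-1})=\beta c(m+n)\sigma_n\,,\quad n\in\Z\,.
\end{equation}
Difference equations of this kind appear for the broken line in \cite{Ly}. Bessel series with an energy-dependent index are familiar from the theory of inverse-power potentials \cite{Ga}.

For $\mu\in\cE_i$ we find from (\ref{c}) that
\begin{equation}\label{cmu}
c'(\mu)=\frac{\theta_i}2\,,\qquad c(\mu+n)=\frac{\cos(\pi\mu-n\theta_i)-\cos\pi\mu}{2\sin\pi\mu}\,,
\end{equation}
so (\ref{harper}) is of the almost Mathieu type. Since $c'(\mu)\ne0$ and $c(\mu+n)\ne0$ for $n\ne0$, we can solve it order by order in $\tau$. There is a unique solution in formal power series with $\sigma_0=1$ and $m|_{\tau=0}=\mu$. It satisfies $\sigma_n=O(\tau^{|n|})$, and the symmetry $\tau\mapsto-\tau$, $\sigma_n\mapsto(-1)^n\sigma_n$ shows that $m$ and $\tau^{-|n|}\sigma_n$ are series in $\tau^2$. To leading order $\sigma_{\pm1}=\mp\tau/(2\beta c(\mu\pm1))$. The equation with $n=0$ and (\ref{cmu}) then give
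\begin{equation}\label{kappa}
m=m_\mu=\mu+\kappa_\mu\tau^2+\cdots\,,\qquad\kappa_\mu=\frac{\sin2\pi\mu}{\beta^2\theta_i(\cos2\pi\mu-\cos\theta)}\,.
\end{equation}

Inserting the power series of the Bessel functions into (\ref{floq}) and expanding in $m-\mu$, we obtain a series in $\tau^2$. The coefficient of $\tau^{2n}$ is a formal series in $r$ with exponents at most $\pm\mu+2n$, and the constant term is a nonzero multiple of $X_\mu^\pm$. We divide by this factor and call the result $\mathsf X_\mu^\pm$. Since $I_{-s}-I_s=\frac2\pi\sin(\pi s)K_s$, there are constants $C_\mu,C_\mu'\ne0$ such that
\begin{equation}\label{outer}
\begin{gathered}
\mathsf X^-_\mu+w_\mu(\tau)\mathsf X_\mu^+=C_\mu'\tau^m\sin\pi m\sum_n(-1)^n\sigma_nK_{m+n}(\tau r)e_{m+n}\,,\\
w_\mu(\tau):=C_\mu\tau^{2m_\mu}\,.
\end{gathered}
\end{equation}
The terms on the right decay as $r\to\infty$. When we need actual functions of $\tau$, we replace $m_\mu$ and $\sigma_n$ by smooth functions with these Taylor series.

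Now regard $\tau^2$ and all the $w_\mu$, $\mu\in\cE$, as independent variables. To a monomial $\tau^{2n}w^A$ we assign the \emph{weight} $n+|A|$, where $|A|:=\sum A_\mu\mu$. There are finitely many monomials below any given weight. The substitution $w=w(\tau)$ therefore turns a power series $E(\tau^2,w)$ into an asymptotic series in the functions $\tau^s(\log\tau)^n$ with real $s$, and it respects sums and products.

\begin{lemma}\label{match}
Let $f,\tilde f$ be any of the functions $f_j$, $h_i$. There is a formal power series $E$ such that
$$
\langle\tilde f,(\cL+F+\tau^2\rho)^{-1}f\rangle\sim E(\tau^2,w(\tau))\quad\mbox{as}\quad\tau\to0+\,.
$$
For finite $J\subset\cE_1$, the restriction of $E(0,w)$ to $\C^J$ is the Taylor series at $w=0$ of $\langle\tilde f,v_w\rangle$, where the sources are taken at $\tau=0$ and
\begin{equation}\label{vw}
(\cL+F)v_w=f\,,\qquad v_w\sim\sum_\mu b_\mu(X_\mu^-+w_\mu X_\mu^+)\,.
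\end{equation}
\end{lemma}
\begin{proof}
We first construct series $\mathsf u=\sum\tau^{2n}w^Au_{nA}$ and $\mathsf b_\mu=\sum\tau^{2n}w^Ab_{\mu,nA}$ such that, coefficient by coefficient,
\begin{equation}\label{inner}
(\cL+F+\tau^2\rho)\mathsf u=f\,,\qquad\mathsf u\sim\sum_\mu\mathsf b_\mu(\mathsf X_\mu^-+w_\mu\mathsf X_\mu^+)\,.
\end{equation}
We use induction on the weight. The coefficient of $\tau^{2n}w^A$ in the last sum is $\sum_\mu b_{\mu,nA}X_\mu^-+Y$, where the formal series $Y$ involves only coefficients of lower weight and has exponents at most $2n+|A|$. As $(L+\tau^2)\mathsf X_\mu^\pm=0$, the series $-LY$ is the expansion of $u_{n-1,A}$, which we take to be zero for $n=0$. A function with the expansion $Y$ thus solves the equation for $u_{nA}$ up to a rapidly decreasing error. We remove the error by adding an element of $\cH$, using Lemma~\ref{coer}(i), and Lemma~\ref{mellin} supplies the numbers $b_{\mu,nA}$. Put $E:=\langle\tilde f,\mathsf u\rangle$. For small $w\in\C^J$ the problem (\ref{vw}) reduces, like (\ref{bvp}), to a finite linear system, which is now close to the identity. The Taylor coefficients of $v_w$ obey our recursion with $n=0$, which proves the second claim.

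To justify the expansion, fix a large $n_0$ and put $w=w(\tau)$. Let $u^{\rm in}$ be the part of $\mathsf u$ of weight at most $n_0$. Let $u^{\rm out}$ be the last sum in (\ref{inner}), rewritten by means of (\ref{outer}), in which we keep only $\mu\le n_0$, $|n|\le n_0$ and the terms of $\mathsf b_\mu$ of weight at most $n_0$. We have the following bounds, also after applying $r\partial_r$.

For $r\le2\tau^{-1/2}$, a term of $\mathsf u$ of weight $W$ is $O(\tau^{2W}(1+r)^{2W+1})=O(\tau^{W-1})$. For $r\ge\tau^{-1/2}$, the $n$-th term on the right of (\ref{outer}) is
$$
O\big(\tau^{\mu+|n|}(\tau r)^{-|\re m+n|}\e^{-\tau r/2}\big)=O\big(\tau^{(\mu+|n|)/2-1}\e^{-\tau r/2}\big)\,.
$$
Apart from negligible Taylor remainders and the tail of $f$, the errors which $u^{\rm in}$ and $u^{\rm out}$ leave in the equation come from the terms with $W>n_0-1$ and $|n|\ge n_0$, respectively. In the overlap $\tau^{-1/2}\le r\le2\tau^{-1/2}$ both functions expand into sub-series of the last sum in (\ref{inner}). There, a term of that sum with weight $W$ and indices $\mu,n$ is both $O(\tau^{W-1})$ and $O(\tau^{(\mu+|n|)/2-1})$. Every term omitted from either function is thus $O(\tau^{n_0/2-1})$, and so is $u^{\rm in}-u^{\rm out}$.

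Gluing the two functions with a cut-off depending on $\tau^{1/2}r$, we solve the equation up to $O(\tau^{n_0/2-C})$ in $H^{-1}$, with $C$ independent of $n_0$. By Lemma~\ref{coer}(i) the glued function differs from the exact solution by $O(\tau^{n_0/2-C-1})$ in $\cH$. It remains to pair with $\tilde f$, which decays exponentially, and to recall that $n_0$ is arbitrary.
\end{proof}

The powers $\tau^{2\mu}$, $\mu\in\cE_1$, are algebraically dependent. It is the correction in (\ref{kappa}) which allows us to separate the variables $w_\mu$.

\begin{lemma}\label{sep}
If the asymptotic series $E(\tau^2,w(\tau))$ is zero, then the restriction of $E(0,w)$ to $\C^J$ is zero for every finite $J\subset\cE_1$.
\end{lemma}
\begin{proof}
Up to a common nonzero factor, $\kappa_{q\nu_1}$ equals $y(z^q)$, where
$$
y(t)=\frac{1-t^2}{1-2t\cos\theta+t^2}=1+2t\cos\theta+\cdots\,.
$$
By (a3), a linear relation over $\Q$ among the numbers $y(z^q)$ would hold identically for the functions $y(t^q)$. The lowest positive power of $t$ shows that this is impossible, as $\cos\theta\ne0$. Thus the numbers $\kappa_A=\sum A_\mu\kappa_\mu$, with $A$ supported in $\cE_1$, are all distinct.

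Let $E_A$ be the coefficient of $w^A$ in $E(0,w)$, and $C^A=\prod C_\mu^{A_\mu}$. We have
$$
w(\tau)^A=C^A\tau^{2|A|}\exp\big(2(\kappa_A\tau^2+O(\tau^4))\log\tau\big)\,.
$$
Since $1,\nu_1,\nu_2$ are rationally independent, for integers $q,n\ge0$ the coefficient of $\tau^{2q\nu_1+2n}(\log\tau)^n$ in $E(\tau^2,w(\tau))$ equals
$$
\frac1{n!}\sum_{|A|=q\nu_1}E_AC^A(2\kappa_A)^n\,.
$$
The sum is finite and involves only $A$ supported in $\cE_1$. It vanishes for all $n$, so by Vandermonde's determinant all these $E_A$ vanish.
\end{proof}

From now on $\Gamma$ and $\Gamma'$ are two deformations of the same $\Sigma$, with the same $\alpha$. We use the same $r_0$, cut-offs and distortion for both, and a prime marks the objects related to $\Gamma'$.

\begin{theorem}\label{transfer}
Suppose that $\mathsf S_{lj}(\lambda)$ and $\mathsf S'_{lj}(\lambda)$, $l,j=1,2$, satisfy a polynomial relation with constant coefficients on a subinterval of $I$. Then $M_{lj}(w)$ and $M'_{lj}(w)$ satisfy the same relation at every $w$ regular for both graphs.
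\end{theorem}
\begin{proof}
By Lemma~\ref{lap} the relation persists at $\lambda=-\tau^2\e^{-2i\eta}$ for small $\tau>0$. Put $R=(\cL+F+\tau^2\rho)^{-1}$, $\Theta_{ii'}=\delta_{ii'}-\langle h_i,Rh_{i'}\rangle$ and $Q=\det\Theta$. If $Q\ne0$, we have the Krein-type formula
$$
(\cL+\tau^2\rho)^{-1}=R+\sum_{i,i'}(\Theta^{-1})_{ii'}\,Rh_i\,\langle h_{i'},R\,\cdot\rangle\,.
$$
Then (\ref{Sdist}) gives $\mathsf S_{lj}=Q_{lj}/Q$, where $Q$ and $Q_{lj}$ are polynomials in the matrix elements of Lemma~\ref{match} and in the functions $\langle f_l,\omega_j\rangle$, which are holomorphic in $\tau^2$.

Let $\C^J$ contain the given regular point. The same algebra applies at $\tau=0$ for small $w\in\C^J$, with $Rf$ replaced by $v_w$. It shows that $w$ is regular if and only if the resulting determinant $Q[w]$ is nonzero, and that in this case $M_{lj}(w)=-\langle f_l,\Phi_j\rangle=Q_{lj}[w]/Q[w]$. Regular points are dense in $\C^J$, so $Q[w]\not\equiv0$. By Lemmata~\ref{match} and \ref{sep} the function $Q(\tau)$ has a nonzero asymptotic series, and hence it does not vanish for small $\tau$. The same is true for $Q'$.

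After clearing denominators, our relation becomes a polynomial identity for $Q,Q_{lj},Q',Q'_{lj}$, valid for small $\tau>0$. By the same two lemmata it holds at $\tau=0$ for all small $w\in\C^J$. Since $M$ and $M'$ are rational on $\C^J$, the claim follows.
\end{proof}

\section{Determination of the graph}\label{s:inv}

Let $w$ be regular and write $M=M(w)$. For a finite $J\subset\cE_1$ we identify $t\in\C^J$ with a diagonal matrix. For small $t$, the solution $u$ which replaces $\Phi_j$ at $w+t$ satisfies $u=\Phi_j+\sum_{\mu\in J}t_\mu b_\mu(u)\Phi_\mu$. In block notation this gives
\begin{equation}\label{Mt}
M_{lj}(w+t)=M_{lj}+M_{lJ}\,t\,(1-M_{JJ}t)^{-1}M_{Jj}=\frac{P_{lj}(t)}{P(t)}\,,
\end{equation}
where
$$
P=\det(1-M_{JJ}t)\,,\qquad P_{lj}=\det\begin{pmatrix}M_{lj}&-M_{lJ}t\\M_{Jj}&1-M_{JJ}t\end{pmatrix}.
$$
These polynomials have degree at most one in each $t_\mu$. The derivative of (\ref{Mt}) with respect to $t_\mu$ at zero is $M_{l\mu}M_{j\mu}$.

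Observe that if exactly one of $a_1(u),a_2(u)$ is nonzero, then neither parity part of $u$ vanishes near infinity. By Theorem~\ref{rigid} we thus have $M_{j\mu}=b_\mu(\Phi_j)\ne0$ for some $\mu\in\cE_1$, so $M_{jj}$ is not a constant function. In view of Lemma~\ref{reg} we can therefore fix a $w$ which is regular for both graphs and such that $M_{jj}\ne0$ and $M'_{jj}\ne0$ for $j=1,2$. For $\mu,\mu'\in\cE_1$ put
$$
Z_\mu:=\Phi_\mu-\frac{M_{1\mu}}{M_{11}}\Phi_1\,,\qquad N_{\mu\mu'}:=b_{\mu'}(Z_\mu)=M_{\mu\mu'}-\frac{M_{1\mu}M_{1\mu'}}{M_{11}}\,.
$$
Schur's formula gives $P_{11}=M_{11}\det(1-N_{JJ}t)$, whence
\begin{equation}\label{logP}
N_{\mu\mu'}^2=-\frac{\partial^2\log P_{11}}{\partial t_\mu\,\partial t_{\mu'}}(0)\,.
\end{equation}

\begin{lemma}\label{phase}
Suppose that $|\mathcal T|=|\mathcal T'|$ on a subinterval of $I$. Then, possibly after replacing $\Gamma'$ by its mirror image,
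\begin{equation}\label{ZZ}
Z_\mu=Z'_\mu\ \mbox{ near infinity, for all }\mu\in\cE_1\mbox{ with }M_{1\mu}\ne0\,.
\end{equation}
If $\mathcal R_1=\mathcal R_1'$ on a subinterval, no replacement is needed.
\end{lemma}
\begin{proof}
By (\ref{cond}) and Theorem~\ref{transfer}, for every $J$ we have
\begin{equation}\label{PP}
P_{12}^2\,P'_{11}P'_{22}=(P'_{12})^2P_{11}P_{22}\,.
\end{equation}
Theorem~\ref{rigid}, applied to $\Phi_1$ and $M_{11}\Phi_2-M_{12}\Phi_1$, provides $\mu_0\in\cE_1$ with $M_{1\mu_0}\ne0$ and $M_{11}M_{2\mu_0}\ne M_{12}M_{1\mu_0}$. If $\mu_0\in J$, differentiation of (\ref{Mt}) shows that neither $P_{12}$ nor $P$ is a constant multiple of $P_{11}$.

Take any finite $J_0\subset\cE_1$ containing $\mu_0$. The part of $Z_\mu$ with the parity of $\mu$ does not vanish near infinity, because $a_\mu(Z_\mu)-w_\mu b_\mu(Z_\mu)=1$. For $Z_{\mu_0}$ this holds for both parts, because $a_1\ne0=a_2$. By Theorem~\ref{rigid}, for $\epsilon=\pm1$ there is $\mu_\epsilon\in\cE_1\setminus J_0$ such that $N_{\mu\mu_\epsilon}\ne0$ for $\mu=\mu_0$ and for all $\mu\in J_0$ of parity $\epsilon$. On $J=J_0\cup\{\mu_{1},\mu_{-1}\}$ the relation $N_{\mu\mu'}\ne0$ thus defines a connected graph.

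For this $J$ the polynomial $P_{11}$ depends on all the variables by (\ref{logP}). It is also irreducible. Indeed, two factors would depend on disjoint sets of variables, and by (\ref{logP}) no edge of the graph could join these sets. Hence $P_{11}$ divides one of the factors on the left of (\ref{PP}), and comparing degrees we see that this factor is a constant multiple of $P_{11}$. We have excluded $P_{12}$, so it is $P'_{11}$ or $P'_{22}$. One of the two cases occurs for a sequence of sets $J_0$ exhausting $\cE_1$. The mirror exchanges $\omega_1$ with $\omega_2$ and multiplies $X_\mu^\pm$ by the parity of $\mu$, so it exchanges $P'_{11}$ with $P'_{22}$. We may therefore assume the first case. If $\mathcal R_1=\mathcal R'_1$, Theorem~\ref{transfer} gives $P_{11}P'=P'_{11}P$, and the first case occurs directly.

Now (\ref{logP}) yields $N_{\mu\mu'}^2=(N'_{\mu\mu'})^2$ for all $\mu,\mu'\in\cE_1$, that is,
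$$
b_{\mu'}(Z_\mu-Z'_\mu)\;b_{\mu'}(Z_\mu+Z'_\mu)=0\,.
$$
By Theorem~\ref{rigid} each parity part of $Z'_\mu$ coincides near infinity with that of $Z_\mu$, up to a sign. For the parity of $\mu$ the sign is plus, since $a_\mu-w_\mu b_\mu=1$ for both functions. As $a_2=0$, each parity part carries one half of the coefficient $a_1$. It follows that $a_1(Z'_\mu)=a_1(Z_\mu)=-M_{1\mu}/M_{11}$. If this number is nonzero, the other sign must be plus as well.
\end{proof}

\begin{lemma}\label{probe}
The relation (\ref{ZZ}) implies $\Gamma=\Gamma'$.
\end{lemma}
\begin{proof}
Since $w$ is regular and $M_{11}\ne0$, for a compactly supported $h\in H^{-1}$ there is a unique admissible solution $u=Gh$ of
$$
\cL u=h\,,\qquad b_1=a_2=0\,,\qquad a_\mu=w_\mu b_\mu\quad(\mu\in\cE)\,.
$$
It depends continuously on $h$ in the same sense as the solution of (\ref{bvp}). By (\ref{green}) the operator $G$ is symmetric with respect to $\langle\cdot,\cdot\rangle$, and $b_\mu(Gh)=\langle h,Z_\mu\rangle$.

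Let $\Lambda$ be the closure of $\Gamma\triangle\Gamma'$, and let $U$ be the unbounded component of $\R^2\setminus\Lambda$. We have $\cL=\cL'$ in $U$, so by Lemma~\ref{ucp} the equality (\ref{ZZ}) holds throughout $U$. For $h\in C_0^\infty(U)$ this gives $b_\mu(Gh-G'h)\,b_\mu(\Phi_1)=0$ for all $\mu\in\cE_1$. Theorem~\ref{rigid} and Lemma~\ref{ucp} then imply
\begin{equation}\label{GG}
Gh=G'h\quad\mbox{in }U\,.
\end{equation}

Suppose that $\Gamma\ne\Gamma'$. The set $\Lambda_0=\Lambda\cap\Gamma\cap\Gamma'$ is the union of the boundary of $\Gamma\setminus\Gamma'$ relative to $\Gamma$ and the boundary of $\Gamma'\setminus\Gamma$ relative to $\Gamma'$. Each of them is compact and nowhere dense in a finite graph, hence zero-dimensional. So $\Lambda_0$ is a zero-dimensional compact set, and such a set does not separate the plane. If $\partial U$ were contained in $\Lambda_0$, we would get $U=\R^2\setminus\Lambda_0$, which is false. Thus there is a point $x_0\in\partial U$ lying on only one of the graphs, say on $\Gamma$.

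Take a real cut-off $\chi_*$ which equals one near $x_0$ and is supported in a small disc disjoint from $\Gamma'$, and take points $x_n\in U$ tending to $x_0$. By Fatou's lemma $\int_\Gamma\chi_*^2|x-x_n|^{-2}\D s\to\infty$. Passing to a subsequence, we can therefore choose a component $y_n$ of the vector $(x-x_n)/|x-x_n|^2$ with $c_n:=\|\chi_*y_n\|_{L^2(\Gamma)}\to\infty$. We smooth $y_n$ out in a tiny disc around $x_n$ contained in $U$, and put
$$
k_n:=-c_n^{-1}\Delta y_n\in C_0^\infty(U)\,,\qquad u_n:=Gk_n\,,\qquad u'_n:=G'k_n\,.
$$
Since $\cL'=-\Delta$ on the support of $\chi_*$, for large $n$
$$
u'_n=c_n^{-1}\chi_*y_n-c_n^{-1}G'[-\Delta,\chi_*]y_n\,,
$$
and the last term tends to zero in $H^1_{\rm loc}$. The first term is real, has unit norm in $L^2(\Gamma)$ and concentrates at $x_0$, so it tends to zero weakly in $L^2(\Gamma)$.

Let $\mathcal V:=\cL'-\cL=\alpha(\delta_\Gamma-\delta_{\Gamma'})$. It follows that $\langle u_n',\mathcal Vu'_n\rangle\to\alpha$, while $\mathcal Vu'_n\to0$ in $H^{-1}$ by compactness of the trace. Hence $u_n-u_n'=G\mathcal Vu'_n\to0$ in $H^1_{\rm loc}$. Using (\ref{GG}) and the symmetry of $G$ we arrive at
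$$
0=\langle k_n,u_n-u_n'\rangle=\langle u_n,\mathcal Vu_n'\rangle\to\alpha\,,
$$
which is a contradiction.
\end{proof}

Combining Lemmata~\ref{phase} and \ref{probe} we obtain the main result.

\begin{theorem}\label{main}
Let $\alpha>0$, and let $\theta\in(0,\pi)$ satisfy \emph{(a3)}, which excludes only countably many angles. Let $\Gamma$ and $\Gamma'$ be any two deformations of the broken line $\Sigma$ satisfying \emph{(a1)} and \emph{(a2)}, and let $I_0$ be a nonempty open subinterval of $(-\frac14\alpha^2,0)$.

\noindent\emph{(i)} If $|\mathcal T(\lambda)|^2=|\mathcal T'(\lambda)|^2$ on $I_0$, then $\Gamma'$ is either $\Gamma$ or its mirror image.

\noindent\emph{(ii)} If $\mathcal R_1(\lambda)=\mathcal R'_1(\lambda)$ on $I_0$, then $\Gamma'=\Gamma$.
\end{theorem}

\section{Concluding remarks}

Theorem~\ref{main} is an effect of tunnelling. The comparison operator $-\frac{\D^2}{\D s^2}-\frac14\kappa^2(s)$ proposed in \cite{EK} for strong coupling does not see the sign of the curvature $\kappa$, and an ordinary quantum graph does not see components disconnected from the leads. At any finite $\alpha$ the conductance determines both. We make no claim about stability: the proof uses analytic continuation and all orders of an asymptotic expansion, so one should expect the reconstruction to be severely ill-posed.

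The condition (a3) is used to separate the variables $w_\mu$ and to make the exponents $\mu$ dense modulo one. For the straight line all the exponents are integers and both steps fail. A sample attached to a straight wire is covered by the theorem once one of the leads is bent by a suitable angle, which may be arbitrarily small and placed arbitrarily far away. This suggests that the restriction comes from the method only.

\begin{conjecture}
For every $\theta\in(0,\pi]$ the conductance on a subinterval of $I$ determines $\Gamma$ up to an isometry of the plane which preserves $\Sigma$.
\end{conjecture}

Another open question concerns junctions of three or more leads. The mirror symmetry of $\Sigma$ is then lost in general and (\ref{rec}) becomes a matrix equation, so Theorem~\ref{rigid} would require control of a quasi-periodic product of matrices.

\end{document}
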